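\documentclass[12pt,english]{smfart}
\usepackage{smfthm,amssymb,mathrsfs,hyperref}
\numberwithin{equation}{section}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bK}{\mathbb{K}}

\title[Massive fields at time-like infinity]{H\"ormander's expansion at time-like infinity on projectively compact and black hole spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\alttitle{Le d\'eveloppement de H\"ormander \`a l'infini temporel sur les espaces-temps projectivement compacts et en pr\'esence de trous noirs}

\begin{document}

\begin{abstract}
We prove that Klein-Gordon fields with compactly supported data have a complete asymptotic expansion at time-like infinity on spacetimes that approach a Lorentzian cone away from finitely many receding Schwarzschild black holes. The expansion holds in every direction not taken by a black hole, and it is determined by two traces on the boundary. Long-range and radiative terms are allowed, and no symmetry or smallness is assumed. In particular, H\"ormander's expansion extends to scalar-flat projectively compact manifolds of order one and, with a logarithmic correction, to Schwarzschild spacetime.
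\end{abstract}

\begin{altabstract}
Nous montrons que les champs de Klein-Gordon \`a donn\'ees \`a support compact admettent un d\'eveloppement asymptotique complet \`a l'infini temporel sur des espaces-temps asymptotiques \`a un c\^one lorentzien en dehors d'un nombre fini de trous noirs de Schwarzschild qui s'\'eloignent les uns des autres. Ceci \'etend le d\'eveloppement de H\"ormander aux vari\'et\'es projectivement compactes d'ordre un \`a courbure scalaire nulle et, avec une correction logarithmique, \`a l'espace-temps de Schwarzschild.
\end{altabstract}

\maketitle

\section{Introduction}

A compactification of spacetime is useful in analysis to the extent that fields leave a trace on its boundary. For massless fields the appropriate boundary is Penrose's null infinity. Massive fields follow time-like geodesics instead, and the endpoints of these form an open part $H$ of the boundary in the \emph{projective} compactification of \v{C}ap and Gover~\cite{CG}. In Minkowski spacetime $H$ is hyperbolic space, and the existence of a trace is a theorem of H\"ormander~\cite[Theorem 7.2.7]{Hor}. If $(\Box-m^2)\phi=0$ on $\bbR^{1+d}$, with Schwartz data, then in the future light-cone:
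\begin{equation}\label{eq:hor}
\phi\sim \tau^{-\frac d2}\sum_\pm e^{\pm im\tau}\sum_{j\geq0}\tau^{-j}w_j^\pm(x/t),\qquad \tau=\sqrt{t^2-|x|^2}.
\end{equation}

Borthwick~\cite{Bor} proposed to explain and generalise~\eqref{eq:hor} by projective methods. His boundary calculus is formal, and it degenerates in the asymptotically flat case; he left both problems open. The geometric side has since been clarified. Borthwick, Chantreau and Herfray~\cite{BCH} interpret $w_0^\pm$ as a function on a line bundle $\mathrm{Ti}\to H$. Borthwick and Herfray~\cite{BH} construct a formal boundary calculus in the Ricci-flat case, and relate the leading term to the regularity of a field in one more dimension; see also~\cite{BGM}. This leaves the question of whether solutions of the Cauchy problem actually possess such expansions.

Sussman~\cite{Sus} proved that they do on non-trapping, short-range perturbations of Minkowski spacetime, and Molodyk~\cite{Mol} has developed the scattering theory of non-trapping spacetimes in a related framework. Leading order asymptotics are also known for small solutions of the Einstein-Klein-Gordon system~\cite{IP,MWZ}. In all these results the metric becomes flat in the future. As is pointed out in~\cite{Sus}, this excludes every stationary spacetime other than Minkowski's. (Propagators for asymptotically static \emph{potentials} are constructed in~\cite{BDG}.) The expected end state of an isolated system is different: finitely many bodies move apart, and each punctures $H$ at one point~\cite{CGW}. For a single Schwarzschild black hole, there is the Hilbert space scattering theory of Bachelot~\cite{Bac}, and the decay at bounded radius is studied in~\cite{KT,PSV,SV}. To our knowledge, no analogue of~\eqref{eq:hor} has been proved even in that case.

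Our main result, Theorem~\ref{thm:main}, provides this analogue for any number of black holes. We consider metrics that approach a cone $-\dd\tau^2+\tau^2h$, at an arbitrarily slow polynomial rate, away from a finite set $Z\subset H$, and that approach a Schwarzschild metric at each point of $Z$. The manifold $(H,h)$ need only have bounded geometry. We show that, over $H\setminus Z$, every solution with compactly supported data has the form
\begin{equation}\label{eq:main}
\phi=\Phi^{-\frac d2}\left(e^{im\Phi}A_++e^{-im\Phi}A_-\right).
\end{equation}
Here $\Phi$ is an asymptotic proper time. The amplitudes $A_\pm$ are symbols which decay rapidly towards null infinity, and they are obtained to all orders from their boundary values by a formal solution operator. Corollary~\ref{cor:proj} specialises this to the projectively compact manifolds of order one of~\cite{Bor}, whose time-like infinity need not be hyperbolic. Corollary~\ref{cor:schw} specialises it to Schwarzschild spacetime.

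Two of the restrictions are in the nature of the problem. The set $Z$ must be removed, since individual angular modes decay only like $t^{-5/6}$ at a fixed distance from a black hole~\cite{KT,PSV}. Rotation cannot be allowed in general, since Kerr spacetimes carry exponentially growing massive fields~\cite{SR}.

The difficulty is that a black hole traps both light rays and massive particles, and that several black holes can exchange waves indefinitely. We do not attempt to describe the trapped part of the field. The proof rests on the following picture. On a cone, the momentum of a free particle relative to the observers $\partial_\tau$ decays like $1/\tau$. The black holes are at rest for these observers, so a collision changes the direction of the momentum but not its length. Consequently the operator $\tau^2(\partial_\tau^2+m^2)$ almost commutes with the equation, except during collisions. At frequencies above $m$, collisions take up a small fraction of the time, and this forces the part of the field with such frequencies to decay faster than any power.

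Several ingredients are borrowed. Hyperboloidal foliations and the final reduction to an ordinary differential equation go back to Klainerman~\cite{Kla}; see also~\cite{CL}. The red-shift estimate is that of Dafermos and Rodnianski~\cite{DR}. Almost conserved observables are a classical tool in many-body scattering~\cite{SS}, and the passage from regularity under boundary vector fields to expansions follows the pattern of~\cite{Mel}.

\medskip

The plan of the text is the following:
\begin{itemize}
\item Section~\ref{sec:basic} contains the hypotheses, the main theorem and the examples;
\item in Section~\ref{sec:poly} we show that all derivatives of a field grow at most at one and the same polynomial rate;
\item in Section~\ref{sec:cool} we show that the frequencies above $m$ disappear;
\item in Section~\ref{sec:asymp} we derive the expansion and its corollaries.
\end{itemize}
Two computations in Schwarzschild spacetime are left to the appendices.

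Spacetimes have dimension $n=d+1\geq3$ and signature $(-,+,\dots,+)$. We fix $m>0$ and write $P=\nabla^a\nabla_a-m^2$ and $D_\tau=-i\partial_\tau$. The letter $\chi$ denotes a smooth non-decreasing function equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. The notation $O(s^{b+})$ means $O(s^{b+\varepsilon})$ for every $\varepsilon>0$.

\section{The basic structures}\label{sec:basic}

\subsection{Cones with black holes}

Let $(H,h)$ be a connected, complete Riemannian $d$-manifold of bounded geometry. We write $C_b^\infty$ for the tensors on $H$ that are bounded together with each covariant derivative. Fix finitely many $C_b^\infty$ vector fields that span $TH$ uniformly. The letter $V$ stands for any of them, and $V^\alpha$ for a product of $|\alpha|$ of them. Fix also a point $o$ and a weight $\varpi\asymp e^{\mathrm{dist}(\cdot,o)}$ with $|V^\alpha\varpi|\lesssim\varpi$. The cone over $H$ is
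\[\cM=[\tau_0,\infty)_\tau\times H_y,\qquad g_0=-\dd\tau^2+\tau^2h.\]
The symbol $\partial$ stands for any of the vector fields $\partial_\tau$, $\tau^{-1}V$.

Let $Z\subset H$ be a finite set. If it is not empty, we suppose that $d=3$ and attach a mass $M=M_z>0$ to each $z\in Z$. Put $r=\tau\min(1,\mathrm{dist}(y,Z))$, so that $r=\tau$ if $Z=\emptyset$. Near $z$ we use the coordinates
\[t=\tau,\qquad x=\tau\exp_z^{-1}(y)\in\bbR^3,\]
in which $r=|x|$ and $\partial_\tau=\partial_t+t^{-1}x\cdot\partial_x$. The model near $z$ is the Schwarzschild metric
\begin{equation}\label{eq:KS}
g_S=-\dd t^2+|\dd x|^2+\frac{2M}{r}(\dd t+\dd r)^2 .
\end{equation}
We cut off the factor $2M/r$ smoothly in $r<M/2$; this takes place inside the black hole and has no influence on $r\geq M$. We write $F=1-2M/r$, and $P_S$ for the Klein-Gordon operator of $g_S$.

\begin{defi}
A smooth Lorentzian metric $g$ on $\cM$ is \emph{admissible} if there is $\delta>0$ such that, for all $k$ and $\alpha$:
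\begin{itemize}
\item[(H1)] the components $c$ of $g-g_0$ on the fields $\partial$ satisfy
\[|(\tau\partial_\tau)^k\partial^\alpha c|\leq C_{k\alpha}(1+r)^{-\delta-|\alpha|};\]
\item[(H2)] near each $z\in Z$, for $r\leq2t^{1/2}$, the components $c$ of $g-g_S$ in the coordinates $(t,x)$ satisfy
\[|(t\partial_t)^k\partial_x^\alpha c|\leq C_{k\alpha}\,\frac{1+r}{t}.\]
\end{itemize}
\end{defi}

Decreasing $\delta$, we take it irrational and less than $1$. Let $D$ and $D^\flat$ be the sets obtained by removing from $\cM$ the tubes $r<M$ and $r<3M/2$ respectively. We take $\tau_0$ so large that $g$ is uniformly non-degenerate, $\dd\tau$ is uniformly time-like, and the boundaries of these tubes are space-like. Causal curves then satisfy $|\dd y/\dd\tau|_h\lesssim1/\tau$, and the slices of $\tau$ are Cauchy hypersurfaces of $\cM$.

\subsection{The main theorem}

\begin{defi}
A \emph{field} is a function $\phi\in C^\infty(D)$, supported in a set $\{\varpi\leq C\tau^C\}$, such that $\partial^\alpha P\phi=O(\tau^{-\infty})$ uniformly, for each $\alpha$.
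\end{defi}

By finite speed of propagation, every solution of $P\phi=0$ with smooth, compactly supported Cauchy data is a field.

Let $H_\eta=\{y:\mathrm{dist}(y,Z)\geq\eta\}$. We write $c\in S^b$ if, for each $\eta>0$, the function $c$ is defined on some $[\tau_\eta,\infty)\times H_\eta$ and satisfies there
\[|(\tau\partial_\tau)^kV^\alpha c|\leq C_{\eta k\alpha}\,\tau^b\qquad\text{for all }k,\alpha.\]
We write $c\in\dot S^b$ if $\varpi^\nu c\in S^b$ for all $\nu$. The elements of $\dot S^0$ that are independent of $\tau$ form a Fr\'echet space $\sS$ of functions on $H\setminus Z$. A \emph{phase} is a real function $\Phi$ such that
\[\Phi-\tau\in S^{1-\delta},\qquad g^{-1}(\dd\Phi,\dd\Phi)+1\in S^{-\infty}.\]

\begin{theo}\label{thm:main}
Let $g$ be an admissible metric.
\begin{enumerate}
\item Phases exist. Any two differ by a function of $y$, modulo $S^{-\delta}$.
\item Let $\Phi$ be a phase and $\phi$ a field. There are unique $a_\pm\in\sS$ such that~\eqref{eq:main} holds on every $[\tau_\eta,\infty)\times H_\eta$ with $A_\pm-a_\pm\in\dot S^{-\delta}$. The amplitudes can be taken to have the complete expansion
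\begin{equation}\label{eq:series}
A_\pm\sim\sum_{l\geq0}(JR_\pm)^la_\pm,\qquad (JR_\pm)^la_\pm\in\dot S^{-l\delta},
\end{equation}
where $J$ and $R_\pm$ are the operators of Section~\ref{sec:formal}. In particular $\phi\in\dot S^{-\infty}$ if $a_+=a_-=0$.
\item The traces $(a_+,a_-)$ of the solutions of $P\phi=0$ with smooth, compactly supported Cauchy data are dense in $\sS\times\sS$. If $Z=\emptyset$, such a solution is determined by its traces.
\end{enumerate}
\end{theo}

\begin{rema}
Replacing $\Phi$ by $\Phi+c(y)+\cdots$ multiplies $a_\pm$ by $e^{\mp imc}$. The traces are therefore equivariant functions on the principal $\bbR$-bundle of asymptotic proper times over $H\setminus Z$. This bundle plays the role of the extended boundary $\mathrm{Ti}$ of~\cite{BCH}.
\end{rema}

The rest of this section relates these hypotheses to the usual notions of asymptotic flatness. It is not needed for the proof of the theorem.

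\subsection{Null infinity}

Let $\Sigma$ be a $d$-manifold with a function $q$ and a symmetric $2$-tensor $k$, and suppose that
\begin{equation}\label{eq:cone}
g_0=-\dd u\,\dd v+v^2k,\qquad u=qv,
\end{equation}
is Lorentzian on $(0,\infty)_v\times\Sigma$. Then, along $q=0$, we have $\dd q\neq0$ and $k$ is positive definite on $\ker\dd q$. Let $H$ be a relatively compact component of $\{q>0\}$. Over $H$:
\[g_0=-\dd\tau^2+\tau^2h,\qquad\tau=\sqrt q\,v,\qquad h=\frac{\dd q^2}{4q^2}+\frac kq .\]
The metric $h$ is conformally compact, with defining function $\sqrt q$, so it is complete and has bounded geometry. Rapid decay with respect to $\varpi$ means vanishing to infinite order at $\partial H$. We use coordinates $(q,\vartheta)$ near $\partial H$.

\begin{lemm}\label{lem:null}
Suppose that near $\partial H$, in the region $u\geq1/2$, the components of $g-g_0$ in the frame $(\partial_v,v^{-1}\partial_q,v^{-1}\partial_\vartheta)$ are $O(v^{-1/2-\delta})$, and that $(g-g_0)(\partial_v,\partial_v)=O(qv^{-\delta})$. Suppose also that these bounds persist under any number of derivatives $v\partial_v$, $q\partial_q$, $\partial_\vartheta$. Then $\tilde g=g_0+\chi(2u)(g-g_0)$ satisfies \textup{(H1)} near $\partial H$. A solution for $g$ that is supported in $u\geq1$ is a solution for $\tilde g$, supported in a set $\{\varpi\leq C\tau^C\}$.
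\end{lemm}

\begin{proof}
Near $\partial H$ we may take for the fields $V$ the fields $q\partial_q$ and $\sqrt q\,\partial_\vartheta$ at fixed $\tau$. These, and $\tau\partial_\tau$, are $C_b^\infty$ combinations of $v\partial_v$, $q\partial_q$, $\partial_\vartheta$. The fields $\partial$ span the same $C_b^\infty$-module as
\[q^{-1/2}\partial_v,\qquad q^{1/2}v^{-1}\partial_q,\qquad v^{-1}\partial_\vartheta .\]
Since $q^{-1}\leq2v$, the components of $g-g_0$ in this frame are $O(v^{-\delta})$, hence $O(\tau^{-\delta})$. Finally, on $u\geq1$ we have $\tilde g=g$ and $q^{-1/2}=\tau/u\leq\tau$.
\end{proof}

Terms of size $v^{-1}\log v$ with a non-trivial dependence on $u$ are allowed in all components but one. The lemma is thus designed to accommodate gravitational radiation; compare the decay rates in~\cite{HV}.

We call $g$ a \emph{scattering metric with leading part $g_0$} if the components of $g-g_0$ in the frames $(\partial_v,v^{-1}\partial_y)$ are smooth functions of $(1/v,y)$ vanishing at $1/v=0$. We then define $\mu(y)$ by
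\[(g-g_0)(\partial_v,\partial_v)=\mu v^{-1}+O(v^{-2}).\]
This mass term is removed by the familiar logarithmic change of retarded time, as in~\cite{BVW}.

\begin{lemm}\label{lem:shift}
Let $g$ be a scattering metric near $\partial H$ with leading part~\eqref{eq:cone}, and let $u_0\in\bbR$. Keep $v$ and $\vartheta$, and take $u-\mu(0,\vartheta)\log v+u_0$ as the new $u$. In the new coordinates, $g$ satisfies the hypotheses of Lemma~\ref{lem:null} for every $\delta<1/2$.
\end{lemm}

\begin{proof}
The old $q$ is $q+v^{-1}(\mu(0,\vartheta)\log v-u_0)$, so all components of $g-g_0$ are now $O(v^{-1}\log v)$. The term $-\dd u\,\dd v$ produces $-\mu(0,\vartheta)v^{-1}\dd v^2$. Hence
\[(g-g_0)(\partial_v,\partial_v)=\frac{\mu(q,\vartheta)-\mu(0,\vartheta)}{v}+O(v^{-2}\log^2v),\]
which is $O(qv^{-1}\log^2v)$ when $qv\geq1/2$. The same holds for the derivatives.
\end{proof}

We always cut off this change of coordinates in $q$. Over compact subsets of $H\setminus Z$ it then alters the metric by $O(\tau^{-1}\log\tau)$, which is compatible with (H1).

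\subsection{Projective compactifications}

A metric on the interior of a manifold with boundary $\Sigma$ is \emph{projectively compact of order one}~\cite{CG} if, for a boundary defining function $\rho$, the connection
\[\hat\nabla_\xi\xi'=\nabla_\xi\xi'+\Upsilon(\xi)\xi'+\Upsilon(\xi')\xi,\qquad\Upsilon=\dd\rho/\rho,\]
is smooth up to $\Sigma$. The next statement is close to results in~\cite{CG,FG}. We include a proof because we need a form that is valid at null infinity.

\begin{prop}\label{prop:proj}
Let $g$ be Lorentzian, scalar-flat and projectively compact of order one. In any smooth collar, with $v=1/\rho$, it is a scattering metric whose leading part has the form~\eqref{eq:cone}. Moreover $\mu=0$ on each component $H$ of $\{q>0\}$ with $\partial H\neq\emptyset$.
\end{prop}

\begin{proof}
Let $\sigma=|\mathrm{vol}_g|^{-1/(n+1)}$ and $\zeta^{ab}=\sigma^{-2}g^{ab}$. The density $\sigma/\rho$ is $\hat\nabla$-parallel, so it extends smoothly and without zeros. The tractor $H^{AB}$ associated with $\zeta^{ab}$ is parallel for a linear connection that depends only on the projective structure (see~\cite{EM} and~\cite[\S2.4]{Bor}), so it too extends smoothly. As $g$ is scalar-flat, its components are $(\zeta^{ab},0,0)$ in the splitting given by $\nabla$. In the splitting given by $\hat\nabla$ they are therefore $(\zeta^{ab},-\zeta^{ab}\Upsilon_b,\zeta^{ab}\Upsilon_a\Upsilon_b)$. This says that $g^{-1}$ has smooth components on the coframe $(\dd v,v\,\dd y)$. Their determinant does not vanish at $\rho=0$, because $\sigma/\rho$ does not.

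Freezing the components at $\rho=0$ gives a metric $g_0$ with $\mathcal L_Sg_0=2g_0$, where $S=v\partial_v=-\rho\partial_\rho$. The definition of $\hat\nabla$ gives
\begin{equation}\label{eq:nablaS}
\nabla_\xi S=\xi-\rho\hat\nabla_\xi\partial_\rho .
\end{equation}
Letting $\rho\to0$ in the frame $(\rho\partial_\rho,\partial_y)$, we find $\nabla^{g_0}S=\mathrm{Id}+\beta\otimes S$ for a one-form $\beta$. Since $\mathcal L_Sg_0=2g_0$, the symmetric product of $\beta$ and $g_0(S,\cdot)$ vanishes, so $\beta=0$. Hence $g_0(S,\cdot)=\frac12\dd(g_0(S,S))$. Writing $g_0(S,S)=-qv^2$, we obtain~\eqref{eq:cone}.

Over $H$ we have $S=\tau\partial_\tau$, and~\eqref{eq:nablaS} with $\xi=S$ gives $\Gamma^i_{\tau\tau}=O(\tau^{-4})$ in the coordinates $(\tau,y^i)$. On the other hand, $g_{\tau\tau}=-1+\mu q^{-1/2}\tau^{-1}+O(\tau^{-2})$, while $\partial_\tau g_{\tau i}$ and $g^{\tau i}$ are $O(\tau^{-2})$. Thus
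\[\Gamma^i_{\tau\tau}=-\tfrac12\tau^{-3}h^{ij}\partial_j(\mu q^{-1/2})+O(\tau^{-4}).\]
So $\mu$ is a constant multiple of $\sqrt q$ on $H$. Being smooth up to $\partial H$, it vanishes.
\end{proof}

\subsection{Receding Schwarzschild black holes}\label{sec:example}

Take finitely many distinct time-like lines through the origin of Minkowski spacetime $(\bbR^{1+3},g_0)$, and let $Z\subset H=\mathbb H^3$ be the set of their directions. Let $g_z$ be the metric~\eqref{eq:KS}, of arbitrary mass $M_z$, written in the rest frame of the line $z$. Consider, for large times,
\[g=g_0+\sum_{z\in Z}(g_z-g_0).\]
Away from $Z$, the sum is homogeneous of degree $-1$, so $g$ is a scattering metric and Lemmas~\ref{lem:null} and~\ref{lem:shift} apply. Near $z$, the passage from the rest frame to the coordinates $(t,x)$ is smooth and homogeneous of degree one, with Jacobian $\mathrm{Id}+O(r/t)$, and the other black holes contribute $O(1/t)$. Thus (H1) and (H2) hold. Any corrections compatible with these bounds may of course be added. When $Z$ is a single point, $g$ is the Schwarzschild metric.

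\section{A polynomial bound to all orders}\label{sec:poly}

In the estimates that follow we may take all functions to be real. Their supports are compact on each bounded interval of $\tau$. We set
\[|w|_k=\sum_{|\alpha|\leq k}|\partial^\alpha w|,\qquad \|w\|_k^2=\|w(\tau)\|_k^2=\int|w|_k^2\,\tau^d\,\dd\mathrm{vol}_h,\]
the integral being over a slice of $D$; a further subscript restricts the domain. With
\[\bT_{ab}[w]=\nabla_aw\nabla_bw-\tfrac12g_{ab}(\nabla^cw\nabla_cw+m^2w^2),\qquad\bK^W[w]=\bT_{ab}[w]\nabla^aW^b,\]
we have $\nabla^a(\bT_{ab}W^b)=\bK^W[w]+Pw\cdot Ww$. Statements about black holes are to be ignored if $Z=\emptyset$.

\subsection{The energy estimate}

The first lemma is the red-shift estimate of~\cite{DR}. Its proof is recalled in Appendix~\ref{app:red}.

\begin{lemm}\label{lem:red}
Let $k\geq0$. There are $\varepsilon\in(0,M/2)$, $\tau_*$, and a $\partial_t$-invariant future time-like vector field $N$ on $M\leq r\leq3M$, such that $\bK^N[w]\gtrsim|w|_1^2$ for $r\leq2M+\varepsilon$, $\tau\geq\tau_*$. Moreover, for $b\geq0$ and uniformly in $\tau_*\leq\tau_1<\tau_2$:
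\begin{multline*}
\int_{\tau_1}^{\tau_2}\tau^{-b}\|w\|^2_{k+1,\,r\leq2M+\varepsilon}\,\dd\tau\lesssim\tau_1^{-b}\|w(\tau_1)\|^2_{k+1}\\
+\int_{\tau_1}^{\tau_2}\tau^{-b}\left(\|Pw\|_k^2+\|w\|^2_{k+1,\,2M+\varepsilon\leq r\leq3M}\right)\dd\tau .
\end{multline*}
The same holds with $D^\flat$ in place of $D$.
\end{lemm}

We need a vector field that is almost Killing near the black holes and expanding elsewhere. Set $X=\partial_\tau$ for $r\geq2\tau^{1/2}$, and
\[X=\partial_t+\chi(r/t^{1/2})\,t^{-1}x\cdot\partial_x\qquad\text{for }r\leq2\tau^{1/2}.\]
Then $X\tau=1$, and the commutators $[X,\partial]$ have coefficients $O(\tau^{-1})$, with all derivatives. For each $\varepsilon>0$, $X$ is uniformly time-like on $r\geq2M+\varepsilon$ at late times.

\begin{lemm}\label{lem:X}
We have $\pi:=-\mathcal L_Xg^{-1}=\pi_0+\pi_1$, where $\pi_0=O(\tau^{-1})$ is non-negative, tangent to the slices and supported in $r\geq\tau^{1/2}$. The components of $\pi_1$, and all derivatives of positive order of those of $\pi_0$ and $\pi_1$, are $O(\tau^{-1-\delta/2})$.
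\end{lemm}

\begin{proof}
With $\chi$ and $\chi'$ evaluated at $r/\tau^{1/2}$, put
\[\pi_0=2\tau^{-1}\left(\chi\,\tau^{-2}h^{-1}+\tau^{-1/2}r\chi'\,\partial_r\otimes\partial_r\right).\]
For $r\geq2\tau^{1/2}$ this is $-\mathcal L_Xg_0^{-1}$, and (H1) bounds $\pi_1$. For $r\leq\tau^{1/2}$ the field $X$ is Killing for $g_S$, and (H2) gives $\pi=O(\tau^{-3/2})$.

In the intermediate region, $g$ differs from $-\dd t^2+|\dd x|^2$ by $O(\tau^{-\delta/2})$, and by (H1) the Lie derivative of the difference is $O(\tau^{-1-\delta/2})$. For the flat metric, the spatial part of $\partial^aX^b+\partial^bX^a$ is $\pi_0+O(\tau^{-2})$, and the remaining components are $O(r/t^2)=O(\tau^{-3/2})$.
\end{proof}

\begin{lemm}\label{lem:energy}
There are $p\geq1$ and $\tau_*$ such that, uniformly in $\tau_*\leq\tau_1<\tau_2$:
\begin{equation}\label{eq:BE}
\int_{\tau_1}^{\tau_2}\tau^{-2p-1}\|w\|_1^2\,\dd\tau\lesssim\tau_1^{-2p}\|w(\tau_1)\|_1^2+\int_{\tau_1}^{\tau_2}\tau^{-2p+1}\|Pw\|_0^2\,\dd\tau .
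\end{equation}
The same holds with $D^\flat$ in place of $D$.
\end{lemm}

\begin{proof}
Take $N$ and $\varepsilon$ from Lemma~\ref{lem:red} with $k=0$, and cut off $N$ in $2M+\varepsilon\leq r\leq3M$. Let
\[D'=\{r\geq2M-\Lambda'/\tau\},\qquad W=X+\Lambda\tau^{-1}N.\]
By (H2), the squared norm of $\dd(r+\Lambda'/\tau)$ is at most $F+C/\tau$ at late times, with $C$ independent of $\Lambda'$. For $\Lambda'$ large, the inner boundary of $D'$ is therefore a space-like future boundary. Near the horizon, $g(X,N)\leq-c<0$, so $g(W,W)\leq-F+(C-c\Lambda)/\tau$ at late times. For $\Lambda$ large compared with $\Lambda'$, the field $W$ is therefore future time-like on $D'$. Now
\[\tau^{2p}\,\bK^{\tau^{-2p}W}=\bK^X+\frac\Lambda\tau\bK^N+\frac{\Lambda}{\tau^2}\bT(N,-\nabla\tau)+\frac{2p}\tau\bT(W,-\nabla\tau),\]
and the last two terms are non-negative on $D'$. For $r\leq2M+\varepsilon$, the second term dominates the first, which is $O(\tau^{-2})|w|_1^2$. For $r\geq2M+\varepsilon$, the last term dominates the first two if $p$ is large. So the sum is $\gtrsim\tau^{-1}|w|_1^2$ on $D'$, and the divergence theorem gives
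\begin{multline}\label{eq:identity}
c\int_{\tau_1}^{\tau_2}\tau^{-2p-1}\|w\|^2_{1,D'}\,\dd\tau+c\,\tau_2^{-2p}\|w(\tau_2)\|^2_{1,\,r\geq3M}\\
\leq C\tau_1^{-2p}\|w(\tau_1)\|_1^2-\iint_{D'}\tau^{-2p}\,Pw\cdot Ww\,\dd\mathrm{vol}_g .
\end{multline}
The Cauchy-Schwarz inequality yields~\eqref{eq:BE} with $D'$ on the left. Lemma~\ref{lem:red} supplies the rest of $D$, or of $D^\flat$.
\end{proof}

\subsection{Higher derivatives}

Each derivative could a priori cost a power of $\tau$. The sign of $\pi_0$ prevents this.

\begin{prop}\label{prop:poly}
For every field $\phi$ and every $k$, $\displaystyle\int^\infty\tau^{-2p-1}\|\phi\|_{k+1}^2\,\dd\tau<\infty$.
\end{prop}

\begin{proof}
Let $\phi_l=X^l\phi$ for $l\leq k$. From the identity
\[[P,X]=\nabla_a\pi^{ab}\nabla_b-\tfrac12(\nabla^a\mathrm{tr}\,\pi)\nabla_a\]
and Lemma~\ref{lem:X}, we get
\[P\phi_l=X^lP\phi+l\,\nabla_a(\pi_0^{ab}\nabla_b\phi_{l-1})+O(\tau^{-1-\delta/2})|\phi|_{l+1}.\]
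We insert this in~\eqref{eq:identity} with $w=\phi_l$. On the support of $\pi_0$ we have $W=X$. Since $\pi_0$ is tangent to the slices, an integration by parts without boundary terms shows that the middle term contributes
\[l\iint\tau^{-2p}\,\pi_0(\dd\phi_{l-1},\dd X\phi_l)\,\dd\mathrm{vol}_g\]
to the right-hand side. Next:
\[\pi_0(\dd\phi_{l-1},\dd X\phi_l)=X\big(\pi_0(\dd\phi_{l-1},\dd\phi_l)\big)-\pi_0(\dd\phi_l,\dd\phi_l)-(\mathcal L_X\pi_0)(\dd\phi_{l-1},\dd\phi_l).\]
The second term is non-positive and we discard it. The third is $O(\tau^{-1-\delta/2})|\phi|^2_{k+1}$. We integrate the first by parts. This gives a bulk term of the same size, and boundary terms bounded by $\tau^{-2p-1}\sum_{l\leq k}\|\phi_l\|^2_{1,\,r\geq3M}$. After summation over $l$, the boundary term at $\tau_2$ is absorbed by the left-hand side of~\eqref{eq:identity} if $\tau_1$ is large. Hence
\begin{equation}\label{eq:commuted}
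\sum_{l\leq k}\int_{\tau_1}^{\tau_2}\tau^{-2p-1}\|\phi_l\|^2_{1,D'}\,\dd\tau\leq C(\phi,\tau_1)+C\tau_1^{-\delta/2}\int_{\tau_1}^{\tau_2}\tau^{-2p-1}\|\phi\|^2_{k+1}\,\dd\tau,
\end{equation}
where the last constant is independent of $\tau_1$ and $\tau_2$.

Let $\varepsilon$ be given by Lemma~\ref{lem:red} for this $k$. On $r\geq2M+\varepsilon/2$ the field $X$ is uniformly time-like, so $P$ is a uniformly elliptic operator on the slices plus terms containing $X$. Interior elliptic estimates, with an induction on the number of spatial derivatives, give
\[\|\phi\|_{k+1,\,r\geq2M+\varepsilon}\lesssim\sum_{l\leq k}\|\phi_l\|_{1,D'}+\|P\phi\|_k .\]
By this and Lemma~\ref{lem:red}, the left-hand side of~\eqref{eq:commuted} may be replaced by $\int_{\tau_1}^{\tau_2}\tau^{-2p-1}\|\phi\|_{k+1}^2\dd\tau$. We fix $\tau_1$ large, absorb the last term, and let $\tau_2\to\infty$.
\end{proof}

\section{Concentration at the rest frequency}\label{sec:cool}

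In this section $s$ is a large parameter, and
\[\theta=\frac{\delta}{200(p+2)},\qquad I_j=\left[(2-2^{-j})s,\ (2+2^{-j})s^{1+\theta}\right].\]
The intervals $I_j$ decrease with $j$. We write $\|w\|^2_{H^k(I)}=\int_I\|w\|^2_{k,D^\flat}\dd\tau$, and $L^2(I)=H^0(I)$. The \emph{spectrum} of a function on $\bbR\times H$ is the set of frequencies $\omega$ in the support of its Fourier transform in $\tau$.

A family of functions $w=w_s$ on $\bbR\times H$ is \emph{tempered} if its norms in $L^2(\bbR\times H)$ and in every $H^l(I_0)$ are $O(s^C)$, with $C$ independent of $l$. We shall often use the inequality $\|w\|_{H^k}\lesssim\|w\|_{L^2}^{1-k/l}\|w\|_{H^l}^{k/l}$ with $l$ large. It shows that a tempered family which is $O(s^{b+})$ in $L^2$, on a uniformly Lipschitz domain, is $O(s^{b+})$ there in every $H^k$. We refer to this as \emph{interpolation}.

\subsection{Collisions are brief}

We begin with an estimate on exact Schwarzschild spacetime, proved in Appendix~\ref{app:RW}. What matters is that all losses are polynomial.

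\begin{lemm}\label{lem:RW}
Let $0<E\leq1$ and $R\geq\max(1,3M)$. Let $w$ be smooth and compactly supported in $\bbR_t\times\{r\geq2M\}$, not necessarily zero on the horizon. Let $w_E$ be its part with $t$-frequencies $\omega^2\geq m^2+E$. Then, with all norms taken in $r\geq2M$:
\[\|w_E\|^2_{L^2(r\leq R)}\lesssim R^{-2}\|w\|^2_{H^1}+R^{13}E^{-2}\|P_Sw\|_{L^2}\|w\|_{H^2}.\]
\end{lemm}

\begin{lemm}\label{lem:brief}
Let $\Psi$ be a tempered family with spectrum in $|\omega|\geq m+s^{-2\theta}$. Suppose that $\|\Psi\|_{L^2(I_j)}=O(1)$ and $\|P\Psi\|_{L^2(I_j)}=O(s^{-1})$. Then, for every $\alpha$:
\[\|(1+r)^{-\delta}\partial^\alpha\Psi\|_{L^2(I_{j+1})}=O(s^{-\delta/200}).\]
\end{lemm}

\begin{proof}
By interpolation, $\|\Psi\|_{H^k(I_j)}=O(s^{0+})$. This settles the region $r\geq R:=s^{1/100}$, so we work near one black hole. Choose $\kappa(t)$ equal to $1$ on $I_{j+1}$, supported in $I_j$ at distance $\gtrsim s$ from its ends, and with $\kappa^{(l)}=O(s^{-l})$. Set
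\[w=\kappa(t)\big(1-\chi(r/s^{1/4})\big)\Psi .\]
By (H2), the coefficients of $P-P_S$ are $O(s^{-3/4})$ on the support of $w$. Hence both $Pw$ and $P_Sw$ are $O(s^{-1/4+})$ in $L^2$.

We claim that $w$ has almost no low $t$-frequencies. Let $\beta(\omega)=1-\chi(2s^{2\theta}(|\omega|-m))$, so that $\beta(D_\tau)\Psi=0$. The convolution kernel $\check\beta$ satisfies $|\check\beta(\lambda)|\leq C_l(1+s^{-2\theta}|\lambda|)^{-l}$ for all $l$. In the coordinates $(t,x)$, the identity $\beta(D_\tau)\Psi=0$ reads
\[\int\check\beta(\lambda)\,\Psi\big(t-\lambda,(1-\lambda/t)x\big)\,\dd\lambda=0 .\]
Multiply this by the cut-offs, and subtract it from $\beta(D_t)w=\int\check\beta(\lambda)w(t-\lambda,x)\dd\lambda$. The range $|\lambda|\geq s^{3\theta}$ contributes $O(s^{-\infty})$. In the remaining range, the mean value theorem bounds the difference of the two translates by $C|\lambda|s^{-3/4}\|\Psi\|_{H^1(I_j)}$ in $L^2(r\geq2M)$. Therefore
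\[\|\beta(D_t)w\|_{L^2(r\geq2M)}=O(s^{4\theta-3/4+}).\]

Put $E=ms^{-2\theta}$. Since $\beta=1$ where $\omega^2<m^2+E$, the last bound holds for $w-w_E$. Lemma~\ref{lem:RW} and the inequality $\theta<1/50$ now give
\[\|w\|^2_{L^2(2M\leq r\leq R)}=O(s^{-\frac1{50}+})+O(s^{\frac{13}{100}+4\theta-\frac14+})+O(s^{8\theta-\frac32+})=O(s^{-\frac1{50}+}).\]
By interpolation, $w$ is $O(s^{-1/100+})$ in $H^1(2M\leq r\leq R)$. Lemma~\ref{lem:red} with $k=b=0$ extends this bound to $3M/2\leq r\leq R$. A last interpolation extends it to all derivatives.
\end{proof}

\subsection{An almost commuting operator}

Let $P_0$ be the Klein-Gordon operator of $g_0$. Introduce the Bessel operator
\[K=s^{-2}\left(\tau^2\partial_\tau^2+d\,\tau\partial_\tau+m^2\tau^2\right).\]
Its coefficients are polynomials in $\tau$, so it does not enlarge the spectrum. We have
\[\tilde P:=-(\tau/s)^2P=K-s^{-2}\Delta_h+s^{-2}\tau^2(P_0-P),\]
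and the first two terms commute with $K$.

Let $\mathcal Q$ be the class of operators $\sum c_\alpha\partial^\alpha$, of any order, with $|(\tau\partial_\tau)^k\partial^{\alpha'}c_\alpha|\lesssim(1+r)^{-\delta}$ for all $k,\alpha'$. By (H1), $P_0-P\in\mathcal Q$. Since $[\partial_\tau,\mathcal Q]\subset\tau^{-1}\mathcal Q$ and $[\tau^b,\mathcal Q]\subset\tau^{b-1}\mathcal Q$, we have $[K,\tau^b\mathcal Q]\subset s^{-2}\tau^{b+1}\mathcal Q$. Expanding $K^j\tilde P$ in iterated commutators therefore gives
\begin{equation}\label{eq:PK}
PK^j=-(s/\tau)^2K^j\tilde P+\sum_{l=1}^j(\tau/s^2)^l\,Q_{jl}K^{j-l},
\end{equation}
where the operators $Q_{jl}\in\mathcal Q$ are independent of $s$.

\begin{prop}\label{prop:cool}
Let $2\gamma=\theta/(1+\theta)$. Let $\phi$ be a field, $\kappa\in C_c^\infty((1,2))$ and $\eta>0$. As $\sigma\to\infty$, the function
\[\chi\big(\sigma^{2\gamma}(|D_\tau|-m)\big)\big(\kappa(\tau/\sigma)\phi\big)\]
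and all its derivatives $\partial_\tau^lV^\alpha$ are $O(\sigma^{-\infty})$ in $L^2(\bbR\times H_\eta)$.
\end{prop}

\begin{proof}
Define $s$ by $\sigma=s^{1+\theta}$, so that $\sigma^{2\gamma}=s^\theta$. Let $\phi_s=\kappa_1(\tau)\kappa_2(r)\phi$, extended by zero to $\bbR\times H$. Here $\kappa_1=1$ on $[s/2,8s^{1+\theta}]$, it is supported in $[s/4,16s^{1+\theta}]$, and $\kappa_1^{(l)}=O(s^{-l})$. The function $\kappa_2$ vanishes near $r\leq M$ and equals $1$ for $r\geq5M/4$. Set
\[\Pi=\chi\big(s^{2\theta}(|D_\tau|-m)\big),\qquad\psi=\Pi\phi_s,\qquad\Psi_j=K^j\psi .\]
The operator $\Pi$ commutes with $\partial_\tau$ and with the fields $V$. Each commutator with $\tau/s$ gains a factor $s^{2\theta-1}$, so $\Pi$ is uniformly bounded on $L^2((s^2+\tau^2)^b\dd\tau)$ for each real $b$. By Proposition~\ref{prop:poly} there is thus $b_0$ such that
\[\|\psi\|_{H^k(I_0)}=O(s^{b_0})\qquad\text{for all }k.\]
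Each $\Psi_j$ is tempered and has its spectrum in $|\omega|\geq m+s^{-2\theta}$.

We shall compare $K$ with $B=s^{2\theta}(\partial_\tau^2+m^2)$. We have
\begin{equation}\label{eq:KB}
K=(\tau/\sigma)^2B+d\,\tau s^{-2}\partial_\tau .
\end{equation}
On $I_0$, the coefficients $c$ in this formula satisfy $c^{(l)}=O(s^{-l})$ for all $l$. The commutator of $B$ or $K$ with such a function, or with $\partial_\tau$, is a polynomial in $\partial_\tau$ with coefficients of the same kind.

\medskip\noindent\emph{Step 1: after increasing $b_0$, we have $\|K^j\tilde P\psi\|_{L^2(I_0)}=O(s^{b_0})$ for all $j$.}

Write $\tilde P$ in terms of $\partial_\tau$ and $V$. Cut off its coefficients outside $[s/8,32s^{1+\theta}]$, without changing them on the support of $\kappa_1$. By (H1) they then satisfy $|\partial_\tau^lc|\lesssim s^{2\theta-l}$. On $I_0$,
\[\tilde P\psi=\Pi\tilde P\phi_s+[\tilde P,\Pi]\phi_s .\]
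Up to $O(s^{-\infty})$, the function $\tilde P\phi_s$ is supported where the cut-offs vary. Along each line $y=\mathrm{const}$, this set is at distance at least $s/6$ from $D^\flat\cap\{\tau\in I_0\}$. Off the diagonal, the kernel of $\Pi$ decays rapidly on the scale $s^{2\theta}$. So the first term is $O(s^{-\infty})$ in $L^2(I_0)$, with all $\tau$-derivatives.

In the second term, up to an error of the same kind, we may replace each coefficient by its smooth truncation to frequencies $|\omega|\leq s^{-1/2}$. The symbol of $\Pi$ is locally constant outside $s^{-2\theta}\leq|\omega|-m\leq2s^{-2\theta}$. The resulting function $G$ therefore has its spectrum in $\big||\omega|-m\big|\leq3s^{-2\theta}$, and its $L^2$ norm is bounded by a fixed power of $s$. On functions with this spectrum, $B$ and $\partial_\tau$ are uniformly bounded. By~\eqref{eq:KB}, $K^j$ is a combination of the $B^i\partial_\tau^l$ with coefficients bounded on $I_0$. Hence $K^jG$ obeys the same power bound as $G$, which proves the claim.

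\medskip\noindent\emph{Step 2: with $b=b_0+2$, we have for all $j$:}
\begin{equation}\label{eq:induction}
\|\Psi_j\|_{L^2(I_j)}=O(s^b),\qquad\|P\Psi_j\|_{L^2(I_j)}=O(s^{b-1}).
\end{equation}
Suppose this known for the indices $i<j$, which is no assumption if $j=0$. Lemma~\ref{lem:brief}, applied to $s^{-b}\Psi_i$, gives $\|Q\Psi_i\|_{L^2(I_j)}=O(s^{b-\delta/200})$ for $i<j$ and $Q\in\mathcal Q$. Since $\tau/s^2\lesssim s^{\theta-1}$, Equation~\eqref{eq:PK} and Step 1 yield
\[\|P\Psi_j\|_{L^2(I_j)}\lesssim s^{b_0}+s^{b-1+\theta-\delta/200}.\]
This implies the second estimate. Near the left endpoint $\tau_1$ of $I_j$ the coefficients of $K$ are bounded, so $\|\Psi_j(\tau_1)\|_{1,D^\flat}=O(s^{b_0})$. Then~\eqref{eq:BE} gives
\[\|\Psi_j\|_{L^2(I_j)}\lesssim s^{(p+\frac12)\theta}\left(s^{b_0+\frac12}+s^{b_0+1}+s^{b+\theta-\delta/200}\right).\]
This is $O(s^b)$, because $(p+\frac32)\theta<\delta/200$.

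\medskip\noindent\emph{Step 3: conclusion.}

The interval $[\sigma,2\sigma]$ lies in every $I_j$, and on it we can solve~\eqref{eq:KB} for $B$. Thus $B^j(\kappa(\tau/\sigma)\psi)$ is a combination of the $\partial_\tau^l\Psi_i$ with bounded coefficients. By~\eqref{eq:induction} and interpolation, it is $O(s^{b+1})$ in $L^2(\bbR\times H_\eta)$. On the support of $\chi(s^\theta(|\omega|-m))$, the symbol of $B$ has modulus at least $2ms^\theta$. Hence, for every $j$:
\[\chi\big(s^\theta(|D_\tau|-m)\big)\big(\kappa(\tau/\sigma)\psi\big)=O(s^{b+1-j\theta}).\]
It remains to consider $\kappa(\tau/\sigma)(1-\Pi)\phi_s$. Up to $O(s^{-\infty})$, its spectrum lies in $|\omega|\leq m+3s^{-2\theta}$, where the multiplier vanishes. This proves the estimate without derivatives, for every $\eta$. Each derivative is polynomially bounded by Proposition~\ref{prop:poly}, so the general case follows from the interpolation inequality.
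\end{proof}

\subsection{Consequence for tangential derivatives}

Write $w\in\cO^b$ if
\[\sigma^{-1}\int_\sigma^{2\sigma}\|w\|_k^2\,\dd\tau=O(\sigma^{2b+})\qquad\text{for all }k .\]
If $w$ is known to lie in some $\cO^{b'}$, it suffices by interpolation to check this for $k=0$. Every field lies in $\cO^p$. Moreover, by~\eqref{eq:BE}:
\begin{equation}\label{eq:gain}
\text{if }w\in\cO^{b'},\ Pw\in\cO^{b-1}\text{ and }b\geq p,\text{ then }w\in\cO^b .
\end{equation}

Let $\mathcal L_k$ be the set of differential operators on $H$, of order at most $k$, whose coefficients are in $C_b^\infty$ and vanish near $Z$. A priori each derivative $V$ costs a factor $\tau$. We can now do slightly better.

\begin{coro}\label{cor:slow}
If $\phi$ is a field and $L\in\mathcal L_k$, then $L\phi\in\cO^{p+k(1-\gamma)}$.
\end{coro}

\begin{proof}
We argue by induction on $k$. Suppose that $\mathcal L_k\phi\subset\cO^b$, and let $w=L\phi$ with $L\in\mathcal L_k$. It is enough to show that $Vw\in\cO^{b+1-\gamma}$.

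The commutator $[P,L]$ is a sum of terms $c\,\partial^\alpha L'$ with $c\in S^{-\delta}$ and $L'\in\mathcal L_k$. The coefficients of $P-P_0$ are also in $S^{-\delta}$. Hence
\[(\partial_\tau^2+m^2-\tau^{-2}\Delta_h)w\in\cO^{b-\delta}.\]
Let $w_\sigma=\sigma^{\frac{d-1}2-b}\kappa(\tau/\sigma)w$, which is $O(\sigma^{0+})$ in $L^2(\bbR\times H)$. Pairing the equation for $w_\sigma$ with $w_\sigma$ in this space, we get
\[\|\tau^{-1}\nabla_hw_\sigma\|^2=\langle(D_\tau^2-m^2)w_\sigma,w_\sigma\rangle+O(\sigma^{-\delta+}).\]
Now $\omega^2-m^2\leq C\sigma^{-2\gamma}+\omega^2\chi(\sigma^{2\gamma}(|\omega|-m))^2$, and $L$ commutes with functions of $D_\tau$. By Proposition~\ref{prop:cool}, and since $2\gamma<\delta$, the right-hand side is bounded above by $O(\sigma^{-2\gamma+})$.
\end{proof}

\section{Asymptotic analysis of the Klein-Gordon equation}\label{sec:asymp}

\subsection{The phase}\label{sec:phase}

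We prove part (1) of Theorem~\ref{thm:main}. Start from $\Phi_1=\tau$, and suppose that
\[\Phi_l-\tau\in S^{1-\delta},\qquad e_l:=g^{-1}(\dd\Phi_l,\dd\Phi_l)+1\in S^{-l\delta}.\]
Solve $2\partial_\tau\zeta=e_l$, integrating from infinity if $e_l\in S^b$ for some $b<-1$, and from $\tau_0$ otherwise. As $l\delta\neq1$, we have $\zeta\in S^{1-l\delta}$. The error of $\Phi_{l+1}=\Phi_l+\zeta$ is
\[e_l+2g^{-1}(\dd\Phi_l,\dd\zeta)+g^{-1}(\dd\zeta,\dd\zeta)\in S^{-(l+1)\delta}.\]
An asymptotic sum of the corrections, given by Borel's lemma, produces a phase.

Suppose that the difference $\zeta=\Phi'-\Phi$ of two phases lies in $S^b$. From $g^{-1}(\dd\Phi+\dd\Phi',\dd\zeta)\in S^{-\infty}$ we get $\partial_\tau\zeta\in S^{b-1-\delta}$. Starting from $b=1-\delta$ and integrating repeatedly, we reach $\zeta\in S^0$. One more step shows that $\zeta$ is a function of $y$ modulo $S^{-\delta}$.

\medskip

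We now fix a phase and \emph{use $\Phi$ as the coordinate $\tau$} over $H\setminus Z$, keeping $y$. The new $\partial_\tau$ is the old one multiplied by an element of $1+S^{-\delta}$. The new $V$ is the old one plus $c\,\partial_\tau$, with $c\in S^{1-\delta}$. The classes $S^b$ and $\dot S^b$ are unchanged, and so is $\cO^b$ for functions supported over some $H_\eta$. Since $\gamma<\delta$, Corollary~\ref{cor:slow} remains true.

In the new coordinates $g^{\tau\tau}+1\in S^{-\infty}$, $g^{\tau i}\in S^{-1-\delta}$ and $g^{ij}\in S^{-2}$. The volume density is that of $g_0$ multiplied by an element of $1+S^{-\delta}$. Consequently
\begin{equation}\label{eq:normal}
-\tau^{\frac d2}P\tau^{-\frac d2}=\partial_\tau^2+m^2-\mathcal R,\qquad\mathcal R=\tau^{-1-\delta}L_1\partial_\tau+\tau^{-2}L_2+c\,\partial_\tau^2 .
\end{equation}
Here $c\in S^{-\infty}$, and $L_i$ is a polynomial of degree at most $i$ in the fields $V$, with coefficients in $S^0$.

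\subsection{Regularity along the boundary}

Let $\mathcal B^b$ be the space of functions $w$ such that $\varpi^\nu\partial_\tau^lV^\alpha w=O(\tau^b)$ over each $H_\eta$, for all $\nu,l,\alpha$. Note that $\mathcal B^{-\infty}=\dot S^{-\infty}$.

\begin{prop}\label{prop:conormal}
Every field lies in $\mathcal B^b$ for some $b$.
\end{prop}

\begin{proof}
Fix $k$ and $\nu$, and let $\mathcal F=\{\varpi^\nu L\phi:L\in\mathcal L_k\}$. Recall that $\varpi\lesssim\tau^C$ on the support of $\phi$. By Corollary~\ref{cor:slow}, with $b_1=p+k+C\nu$:
\[V^\alpha w\in\cO^{b_1+|\alpha|(1-\gamma)}\qquad\text{for all }w\in\mathcal F\text{ and all }\alpha .\]
Suppose that $\mathcal F\subset\cO^b$ for some $b\geq p$, as is the case for $b=b_1$. We interpolate on $H$ between $w$ and its derivatives of order $l$. This gives for $Vw$ the exponent $b+1-\gamma+(b_1-b)/l$. As $l$ is arbitrary, $Vw\in\cO^{b+1-\gamma}$ for all $w\in\mathcal F$.

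By~\eqref{eq:normal}, $[P,\varpi^\nu L]\phi$ is a sum of terms
\[\tau^{-1-\delta}\partial_\tau w',\qquad\tau^{-2}Vw',\qquad\tau^{-2}w',\qquad\tau^{-2}\partial_\tau^2w'\qquad(w'\in\mathcal F),\]
with coefficients in $S^0$. Hence $Pw\in\cO^{b-1-\gamma}$ for all $w\in\mathcal F$, and~\eqref{eq:gain} gives $\mathcal F\subset\cO^{\max(p,b-\gamma)}$. After finitely many steps, $\mathcal F\subset\cO^p$. The exponent $p$ is independent of $k$ and $\nu$, so the result follows by Sobolev embedding.
\end{proof}

\subsection{Formal solution operators}\label{sec:formal}

We prove part (2). Conjugating~\eqref{eq:normal}, we find
\[e^{\mp im\tau}(\partial_\tau^2+m^2-\mathcal R)e^{\pm im\tau}=\pm2im(\partial_\tau-R_\pm),\]
where
\[R_\pm=\pm\frac1{2im}\left(e^{\mp im\tau}\mathcal Re^{\pm im\tau}-\partial_\tau^2\right):\dot S^b\longrightarrow\dot S^{b-1-\delta}.\]
Let $Jc=-\int_\tau^\infty c\,\dd\tau$. For $b\leq0$, the operator $JR_\pm$ maps $\dot S^b$ to $\dot S^{b-\delta}$. If $a\in\sS$, then
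\[(\partial_\tau-R_\pm)\sum_{l=0}^j(JR_\pm)^la=-R_\pm(JR_\pm)^ja\in\dot S^{-1-(j+1)\delta}.\]
Given $a_\pm\in\sS$, let $A_\pm$ be asymptotic sums of the series~\eqref{eq:series}. Then $P$ maps each of $\tau^{-d/2}e^{\pm im\tau}A_\pm$ into $\dot S^{-\infty}$. This property and the limit $a_\pm$ determine $A_\pm$ modulo $\dot S^{-\infty}$. Indeed, the difference $A\in\dot S^{-\delta}$ of two candidates satisfies $A-JR_\pm A\in\dot S^{-\infty}$.

It remains to show that every field is of this form. Consider any $\varphi\in\mathcal B^b$ such that $(\partial_\tau^2+m^2-\mathcal R)\varphi\in\mathcal B^{-\infty}$, and set
\begin{equation}\label{eq:pm}
\varphi_\pm=\tfrac12e^{\mp im\tau}\Big(\varphi\pm\frac1{im}\partial_\tau\varphi\Big).
\end{equation}
Then $\varphi=e^{im\tau}\varphi_++e^{-im\tau}\varphi_-$, and
\[\partial_\tau\varphi_\pm=\pm\frac1{2im}e^{\mp im\tau}(\partial_\tau^2+m^2)\varphi\in\mathcal B^{b-1-\delta}.\]
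If $b>\delta$, integration gives $\varphi\in\mathcal B^{b-\delta}$. If $b<\delta$, it shows that $\varphi_\pm$ has a limit $a_\pm\in\sS$, with $\varphi_\pm-a_\pm\in\mathcal B^{b-\delta}$. We may start with $b\notin\delta\mathbb Z$, so the limits always exist. If both vanish, the iteration continues indefinitely, and $\varphi\in\mathcal B^{-\infty}$.

By Proposition~\ref{prop:conormal} this applies to $\varphi=\tau^{d/2}\phi$, and it defines the traces $a_\pm$. It then applies to $\varphi-\sum_\pm e^{\pm im\tau}A_\pm$, whose limits vanish. This difference therefore lies in $\dot S^{-\infty}$, and it can be absorbed into $A_+$. The traces are unique, because in any decomposition~\eqref{eq:main} they are the limits of~\eqref{eq:pm}.

\begin{rema}\label{rem:phg}
The construction of $\Phi$ and $A_\pm$ is local in $y$, and it uses only algebraic operations, differentiation, and integration in $\tau$. This has the following consequences over compact subsets of $H\setminus Z$, stated in the original coordinates.
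\begin{enumerate}
\item If the components of $g-g_0$ have expansions in the functions $\tau^{-j}\log^l\tau$, with $j\geq1$ and finitely many $l$ for each $j$, then so do $\Phi/\tau-1$ and $A_\pm-a_\pm$.
\item If they are smooth functions of $(1/\tau,y)$ and $g^{\tau\tau}+1\in S^{-2}$, then the phase of Section~\ref{sec:phase} is obtained by integrating from infinity at every step. In this case $\tau(\Phi-\tau)$ and $A_\pm$ are smooth functions of $(1/\tau,y)$.
\item A change of coordinates with $\tau'-\tau\in S^{1-\delta}$ and $y'-y\in S^{-\delta}$ preserves the symbol classes and the notion of a phase. By the uniqueness statements above, the expansion may be computed in any such coordinates and with any phase.
\end{enumerate}
\end{rema}

\subsection{The trace operator}

We prove part (3). The space $C_c^\infty(H\setminus Z)$ is dense in $\sS$, so let $a_\pm$ be supported in a compact set $\Gamma\subset H\setminus Z$. Let $\phi^0$ be the corresponding formal solution, cut off so as to vanish before some late time $\tau_1$. Then $f=P\phi^0$ belongs to the Fr\'echet space of smooth functions supported in $[\tau_1,\infty)\times\Gamma$ that decay rapidly with all derivatives.

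For a source in this space, the forward solution on $\cM$ is a field. Its traces are limits of the expressions~\eqref{eq:pm} at finite times, each of which depends continuously on the source. By the Banach-Steinhaus theorem, the traces depend continuously on the source as well.

The sources $f_j=(1-\chi(\tau/j))f$ converge to $f$, so the traces of their forward solutions converge to $(a_+,a_-)$. Each of these forward solutions satisfies $P\phi=0$ at late times. Solving backwards on $\cM$, we see that it agrees at late times with a solution that has compactly supported Cauchy data. This proves density.

Suppose finally that $Z=\emptyset$, $P\phi=0$ and $a_\pm=0$. Then $\|\phi(\tau)\|_1=O(\tau^{-\infty})$ by part (2). Since $\bK^X[\phi]=O(\tau^{-1})|\phi|_1^2$, Gr\"onwall's lemma gives $\|\phi(\tau_0)\|_1\lesssim\tau^C\|\phi(\tau)\|_1$. Hence $\phi=0$. The proof of Theorem~\ref{thm:main} is complete.\qed

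\subsection{Asymptotics on projectively compact manifolds}

In the notation of Proposition~\ref{prop:proj}, the set $\{q>0\}$ is time-like infinity and $q/\rho$ is a retarded time.

\begin{coro}\label{cor:proj}
Let $g$ be Lorentzian, scalar-flat and projectively compact of order one. Let $H$ be a relatively compact component of time-like infinity, with $\partial H\neq\emptyset$. Let $\phi$ be a smooth solution of $P\phi=0$ in the interior of a neighbourhood of $\overline H$, and suppose that $q/\rho$ is bounded below on its support. Then, near $H$:
\[\phi=\rho^{\frac d2}\left(e^{im\sqrt q/\rho}B_++e^{-im\sqrt q/\rho}B_-\right),\]
where $B_\pm$ are smooth up to $H$. The traces $B_\pm|_H$ vanish to infinite order at $\partial H$, and they determine the Taylor series of $B_\pm$ at $H$.
\end{coro}

\begin{proof}
We have $\mu=0$ on $\overline H$. Apply Lemma~\ref{lem:shift}, with $u_0$ so large that $u\geq1$ on the support of $\phi$, and then Lemma~\ref{lem:null}. This turns $\phi$ into a field for an admissible metric $\tilde g$, with $Z=\emptyset$.

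The new coordinates form another smooth collar, so $\mu=0$ in these as well. The components of $\tilde g-g_0$ therefore lie in $S^{-1}$, and $\tilde g^{\tau\tau}+1\in S^{-2}$. We conclude by Theorem~\ref{thm:main} and Remark~\ref{rem:phg}(2). The return to the old coordinates multiplies $a_\pm$ by $q^{-d/4}e^{\pm imc}$, where $c=u_0/(2\sqrt q)$ near $\partial H$. This preserves vanishing to infinite order.
\end{proof}

\subsection{Asymptotics in Schwarzschild spacetime}

Let $t_S$ denote Schwarzschild time, $\upsilon=r/t_S$ and $\vartheta\in S^2$. Set
\[\Theta=t_S\sqrt{1-\upsilon^2}-\frac{M(1+\upsilon^2)}{\upsilon\sqrt{1-\upsilon^2}}\log t_S .\]

\begin{coro}\label{cor:schw}
Let $P_S\phi=0$, with smooth data of bounded support on $\{t=0,\ r\geq M\}$. For every $\eta>0$ we have $|\phi|\lesssim t^{-3/2}$ on $r\geq\eta t$. For $\upsilon$ in compact subsets of $(0,1)$, there is a complete expansion, which may be differentiated:
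\[\phi\sim t_S^{-\frac32}\sum_\pm e^{\pm im\Theta}\Big(b^\pm(\upsilon,\vartheta)+\sum_{j\geq1}\sum_{l=0}^{l_j}t_S^{-j}(\log t_S)^l\,b^\pm_{jl}(\upsilon,\vartheta)\Big).\]
The coefficients are smooth on $(0,1)\times S^2$ and are determined by $b^\pm$. Moreover $b^\pm=O((1-\upsilon)^\infty)$ as $\upsilon\to1$.
\end{coro}

\begin{proof}
We are in the situation of Section~\ref{sec:example}. Near null infinity we take $v=t+r$ and $u=t-r$, so that $\mu=4M$ on $\partial H$. The function $t-r-4M\log v$ is bounded below on the support of $\phi$ there. Hence $\phi$ is a field for a suitable $u_0$. The uniform bound follows from $A_\pm\in\dot S^0$ and $\tau=\sqrt q\,v$.

By Remark~\ref{rem:phg}(3), we may compute the expansion in the coordinates $\tau=(t_S^2-r^2)^{1/2}$, $\upsilon$, $\vartheta$. In these the metric is smooth in $1/\tau$, and
\[g^{-1}(\dd\tau,\dd\tau)+1=-\frac{2M(1+\upsilon^2)}{\upsilon\sqrt{1-\upsilon^2}}\,\tau^{-1}+O(\tau^{-2}).\]
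The first step of Section~\ref{sec:phase} gives $\Theta$, up to a function of $\upsilon$. The later corrections have expansions in $\tau^{-j}\log^l\tau$ with $j\geq1$. It remains to expand their exponentials and to apply Remark~\ref{rem:phg}(1).
\end{proof}

\section{Conclusion}

We have shown that massive scalar fields have traces at time-like infinity, and that the formal series built from these traces describe the fields to all orders. This holds in the projectively compact setting in which the question was asked. It persists in the presence of mass, radiation and several non-rotating black holes.

Some questions remain. We have not described $a_\pm$ near the punctures, where~\eqref{eq:main} should match the slower tails of~\cite{PSV,SV}. We have not treated Proca fields, nor data that are merely rapidly decaying at space-like infinity. Lastly, the Einstein equations play no part in the argument, and we do not construct vacuum solutions with two or more black holes that satisfy (H1) and (H2).

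\appendix

\section{Proof of Lemma~\ref{lem:red}}\label{app:red}

We work first with $g_S$. Let $T=\partial_t$ and $Y=\partial_t-\partial_r$, and let $\nabla_\vartheta$ be the gradient on the spheres of radius $r$. The field $Y$ is null and future directed, $T+Y$ is time-like for $r\geq M$, and $\nabla r=T-FY$. Moreover
\[P_S=-2TY+2r^{-1}T+r^{-2}Yr^2FY+r^{-2}\Delta_{S^2}-m^2.\]
Let $w_\alpha$ run over the functions $Y^aT^b\Omega^cw$ with $a+b+|c|\leq k$, where the $\Omega$ are the rotations. Since $T$ and $\Omega$ commute with $P_S$:
\[P_Sw_\alpha-(P_Sw)_\alpha=aF'\,Yw_\alpha+\ell_\alpha,\]
where $\ell_\alpha$ is a linear expression in the $w_{\alpha'}$ and $\nabla_\vartheta w_{\alpha'}$. Take $N=e^{\lambda r}(T+Y)$. Then
\[\sum_\alpha\Big(\bK^N[w_\alpha]+(aF'Yw_\alpha+\ell_\alpha)Nw_\alpha\Big)=e^{\lambda r}(\mathsf A+\lambda\mathsf B),\]
where $\mathsf A$ and $\mathsf B=\sum_\alpha\bT[w_\alpha](T+Y,\nabla r)$ are quadratic forms in the variables $(w_\alpha,\dd w_\alpha)$, independent of $\lambda$.

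For $M\leq r<2M$ the vector $\nabla r$ is future time-like, so $\mathsf B$ is positive definite. At $r=2M$:
\[\mathsf B=\sum_\alpha\left(|Tw_\alpha|^2+\tfrac12|\nabla_\vartheta w_\alpha|^2+\tfrac12m^2w_\alpha^2\right),\]
\[\bK^{T+Y}[w]=\tfrac12F'|Yw|^2-2r^{-1}\,Tw\,Yw+r^{-1}m^2w^2 .\]
On the kernel of $\mathsf B$ we therefore have $\mathsf A=\sum_\alpha(a+\frac12)F'|Yw_\alpha|^2$, which is positive definite because $F'>0$. By compactness, $\mathsf A+\lambda\mathsf B$ is positive definite on $M\leq r\leq2M$ for all large $\lambda$. It remains so on $M\leq r\leq2M+\varepsilon$ for some $\varepsilon>0$. The case $k=0$ gives the positivity of $\bK^N$.

Passing from $g_S$ to $g$ produces errors $O(\tau^{-1})|w|^2_{k+1}$ by (H2), and these are absorbed at late times. We now cut off $N$ in $2M+\varepsilon\leq r\leq3M$ and apply the divergence theorem to $\tau^{-b}\sum_\alpha\bT_{cd}[w_\alpha]N^d$, with the exponent $b\geq0$ of the statement. The derivative of $\tau^{-b}$, the flux through $\tau=\tau_2$ and the flux through the space-like inner boundary all have the favourable sign. The Cauchy-Schwarz inequality gives the estimate.\qed

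\section{Proof of Lemma~\ref{lem:RW}}\label{app:RW}

Decompose $w$ into spherical harmonics, with eigenvalues $\lambda=\ell(\ell+1)$. On $r\leq R$, the part with $\lambda>R^4$ has squared $L^2$ norm at most $R^{-2}\|w\|^2_{H^1}$.

For the other harmonics, we take the Fourier transform in $t$. Consider one mode $e^{-i\omega t}\hat w(r)$ with $\omega^2\geq m^2+E$, and let $\hat f(r)$ be the corresponding mode of $P_Sw$. Norms are now in $L^2(r^2\dd r)$. We shall prove that
\begin{equation}\label{eq:mode}
\sup|r\hat w|^2\lesssim(1+\lambda)^3E^{-2}\,\|\hat f\|\left(\|\partial_r\hat w\|+|\omega|\,\|\hat w\|+\|\hat f\|\right).
\end{equation}
The lemma follows by integrating over $r\leq R$, summing over $\lambda\leq R^4$ and $\omega$, and applying the Cauchy-Schwarz inequality.

Let $\xi$ be the tortoise coordinate, $\dd\xi=\dd r/F$, and let a prime denote $\dd/\dd\xi$. The function $\psi=re^{-i\omega(\xi-r)}\hat w$ satisfies
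\[\psi''+(\omega^2-U)\psi=G,\qquad U=F\Big(m^2+\frac\lambda{r^2}+\frac{2M}{r^3}\Big),\qquad G=Fre^{-i\omega(\xi-r)}\hat f .\]
It vanishes for large $\xi$. As $\xi\to-\infty$, we have $\psi'+i\omega\psi\to0$, and $|\psi|$ has a limit $\psi_H$. Put
\[\mathsf S=\int|G|\left(|\psi'|+|\omega\psi|\right)\dd\xi\lesssim\|\hat f\|\left(\|\partial_r\hat w\|+|\omega|\,\|\hat w\|\right).\]
Integrating $(\mathrm{Im}\,\bar\psi\psi')'=\mathrm{Im}\,\bar\psi G$ over $\bbR$ gives $\omega^2\psi_H^2\leq\mathsf S$.

We need the shape of $U$. In the variable $z=1/r$:
\[\frac{\dd U}{\dd z}=-2Mm^2+2\lambda z+6M(1-\lambda)z^2-16M^2z^3 .\]
This is negative at $z=0$ and at the horizon, and it has at most two positive roots by Descartes' rule. Hence there are $\xi_1\leq\xi_2$ such that $U$ increases from $0$ on $(-\infty,\xi_1]$, decreases on $[\xi_1,\xi_2]$, and increases to $m^2$ on $[\xi_2,\infty)$. In particular $\{U>m^2\}$ and $\{U>\omega^2\}$ are intervals, possibly empty. They lie in $|\xi|\leq C(1+\lambda)$, because $U<m^2$ for $r\geq C(1+\lambda)$, and $U\lesssim(1+\lambda)e^{\xi/2M}$ for $\xi\leq0$.

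As is usual in one dimension (see for instance~\cite{Dat}), we consider
\[\mathcal E=|\psi'|^2+(\omega^2-U)|\psi|^2,\qquad\mathcal E'=-U'|\psi|^2+2\,\mathrm{Re}(G\bar\psi').\]
On $(-\infty,\xi_1]$, integration from $-\infty$ gives $\mathcal E\leq2\omega^2\psi_H^2+2\mathsf S\leq4\mathsf S$. On $[\xi_2,\infty)$ we have
\[\Big(\frac{\mathcal E}{\omega^2-U}\Big)'=\frac{U'|\psi'|^2}{(\omega^2-U)^2}+\frac{2\,\mathrm{Re}(G\bar\psi')}{\omega^2-U}\geq-\frac{2|G||\psi'|}{\omega^2-m^2},\]
and integration from $+\infty$ gives $\mathcal E\leq2\omega^2\mathsf S/(\omega^2-m^2)$. On $[\xi_1,\xi_2]$, integration from $\xi_2$ gives $\mathcal E\leq\mathcal E(\xi_2)+2\mathsf S$. Altogether $\mathcal E\leq C\mathsf S/E$ on $\bbR$.

It follows that $|\psi|^2\lesssim\mathsf S/E^2$ where $U\leq m^2$, and that $|\psi'|^2\lesssim\mathsf S/E$ where $U\leq\omega^2$. Integrating $\psi'$ from the ends of $\{U>m^2\}$, we obtain
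\[|\psi|^2\lesssim(1+\lambda)^2E^{-2}\mathsf S\qquad\text{on }\{U\leq\omega^2\}.\]
On the interval $I=\{U>\omega^2\}$, the equation gives $|\psi|''\geq-|G|$ in the sense of distributions. Hence
\[\sup_I|\psi|\leq\max_{\partial I}|\psi|+|I|\int_I|G|\,\dd\xi\leq\max_{\partial I}|\psi|+C(1+\lambda)^{3/2}\|\hat f\| .\]
This proves~\eqref{eq:mode}.\qed

\end{document}
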